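\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Bord}[1]{\mathbf{Bord}_{1,2,3}^{\mathrm{#1}}}
\newcommand{\hB}[1]{\mathbf{Bord}_{#1}}
\newcommand{\iB}[1]{\mathscr{B}\mathit{ord}_{#1}}
\newcommand{\Vect}{2\mathbf{Vect}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pic}{Pic}
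\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\title[All extensions of the 3D bordism bicategory]{Universality of the half-signature extension and its representations over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Lim's half-signature extension is the universal central extension of the 3-dimensional oriented bordism bicategory. This settles a conjecture of Bartlett--Douglas--Schommer-Pries--Vicary. For all $d$ and $n$, we determine which extensions of the $d$-dimensional bordism $(\infty,n)$-category descend to the bordism $n$-category, and which multiples of the signature occur. In dimension $4k-1$, half the signature occurs precisely when $n\le2$. Finally, we classify the nonzero linear representations of every extension of the 3-dimensional bordism bicategory, over an arbitrary field and as a 2-groupoid, in terms of modular categories.
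\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extended topological quantum field theory (TQFT) is a symmetric monoidal functor out of a higher category of bordisms. The Reshetikhin--Turaev theories respect gluing only up to scalars, so they are defined on central extensions of the oriented bordism bicategory $\Bord{or}$. Classifying such theories therefore involves two problems: to find all the extensions, and to find the representations of each.

Bartlett, Douglas, Schommer-Pries and Vicary \cite{BDSV15} treated $\Bord{or}$ and its signature and $p_1$ extensions, using a presentation of $\Bord{or}$. Lim \cite{Lim26a} constructed an index $2$ subextension $\Bord{sig/2}$ of the signature extension. He showed that, over an algebraically closed field, its linear representations correspond up to equivalence to finite direct sums of modular tensor categories with equal anomalies. In \cite{Lim26b} he made these classifications independent of the presentation theorem.

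The first problem is the subject of a conjecture from \cite{BDSV}, recorded as \cite[Conjecture 1.1]{Lim26a}. It compares $\Bord{or}$ with the bordism $(\infty,2)$-category $\iB{1,2,3}^{\mathrm{or}}$, and asserts that
\begin{enumerate}
\item the truncation of a symmetric monoidal extension of $\iB{1,2,3}^{\mathrm{or}}$ is an extension of $\Bord{or}$;
\item truncation is an isomorphism between the groups of symmetric monoidal extensions by $\Z$.
\end{enumerate}
Lim proved (1). We prove the whole conjecture, with arbitrary coefficients. Write $\Ext^\otimes$ for the group of symmetric monoidal extensions, and $\Ext$ for the group of extensions with no monoidal structure.

\begin{thmA}[Theorem \ref{thm:universal}]\label{A}
Let $A$ be an abelian group. Pushing $\Bord{sig/2}$ forward along homomorphisms $\Z\to A$ gives an isomorphism $A\cong\Ext^\otimes(\Bord{or},A)$. Truncation and forgetting the monoidal structure give isomorphisms
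\[
\Ext^\otimes(\iB{1,2,3}^{\mathrm{or}},A)\cong\Ext^\otimes(\Bord{or},A)\cong\Ext(\Bord{or},A).
\]
\end{thmA}

The same question can be asked for every dimension $d$ and every $1\le n\le d$. Let $\iB{d;n}$ be the $(\infty,n)$-category of oriented bordisms of dimensions $d-n,\dots,d$, and let $\hB{d;n}$ be its homotopy $n$-category. Thus $\hB{3;2}=\Bord{or}$. A symmetric monoidal extension $e$ of $\iB{d;n}$ by $A$ determines a homomorphism $e_*:\pi_1MTSO(d)\to A$. Elements of $\pi_1MTSO(d)$ are represented by closed $(d+1)$-manifolds, so they have a signature $\sigma$. This is always even.

\begin{thmA}[Theorem \ref{thm:truncate}]\label{B}
The pullback map $\Ext^\otimes(\hB{d;n},A)\to\Ext^\otimes(\iB{d;n},A)$ is injective. An extension $e$ lies in its image if and only if its truncation is an extension, and this happens if and only if $e_*$ vanishes on $\ker\sigma$. For $A=\Z$, the analogue of the conjecture holds if and only if $d=3$ or $d\not\equiv3\pmod4$.
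\end{thmA}

So if $d\equiv 3\pmod 4$, a symmetric monoidal extension $e$ of $\hB{d;n}$ by $\Z$ satisfies $e_*=q\cdot\sigma/2$ for a unique integer $q$. We call $q$ the \emph{charge} of $e$. We find exactly which charges occur.

\begin{thmA}[Theorem \ref{thm:charge}]\label{C}
The group $\Ext^\otimes(\hB{d;n},\Z)$ is finite unless $d\equiv3\pmod4$. In that case the charge homomorphism has finite kernel and image $N_n\Z$, where
\[
N_1=N_2=1,\qquad N_n=2\prod_{p\text{ odd prime}}p^{\lfloor (n+1)/(2p-2)\rfloor}\quad(n\ge3).
\]
\end{thmA}

Thus the bordism category and bicategory have a half-signature extension in every dimension $4k-1$, and the bordism $n$-category never has one for $n\ge3$. For $n\le2$ we also compute the finite part, and hence the whole group (Proposition \ref{prop:torsion}).

We then solve the second problem for all the extensions in Theorem \ref{A}. Let $K$ be any field. A \emph{modular category over $K$ with anomaly $\alpha\in K^\times$} is a Cauchy-complete $K$-linear balanced braided monoidal category whose base change to $\Kbar$ is a nonzero finite direct sum of modular tensor categories, each with anomaly $\alpha$. Its simple objects need not remain simple over $\Kbar$. A representation is \emph{nonzero} if its value on the circle is nonzero.

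\begin{thmA}[Theorem \ref{thm:reps}]\label{D}
Let $\mathbf{E}$ be any symmetric monoidal extension of $\Bord{or}$ by an abelian group $A$, and let $a\in A$ be its class. The 2-groupoid of nonzero $K$-linear representations of $\mathbf E$ is equivalent to the 2-groupoid of pairs $(\cC,\chi)$, where $\chi:A\to K^\times$ is a homomorphism and $\cC$ is a modular category over $K$ with anomaly $\chi(a)$.
\end{thmA}

Lim's classification is the statement on equivalence classes for $K=\Kbar$ and $(A,a)=(\Z,1)$. It is an input to our proof. We also show that $\Bord{sig/2}$ corepresents projective theories with values in any symmetric monoidal bicategory (Theorem \ref{thm:projective}). So modular categories classify projective theories, with no choice of extension involved.

We neither use nor prove the presentation theorem for $\Bord{or}$. For $d>3$ our extensions are constructed as cohomology classes, and we do not give explicit cocycles. For $n\ge3$ we identify the finite part of Theorem \ref{C} with the torsion of a cohomology group, but we do not evaluate it.

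\subsection{Earlier work on extensions of bordism categories}

The signature extension of the 3-dimensional bordism category is due to Walker \cite{Wal91}, and its index $2$ subextension to Gilmer \cite{Gil04}. Schommer-Pries \cite{SP17} identified the classifying spectrum of $\iB{d;n}$, extending the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW09}. Building on \cite{BDSV}, he computed the extensions of $\iB{3;n}$ by $\Z$ and ruled out a symmetric monoidal subextension of index $4$. Lim \cite[\S5]{Lim26a} ruled out such a subextension without using the monoidal structure. These results concern the $(\infty,n)$-categories or the divisibility of a single class. They do not determine all extensions of the bicategory.

Passing from $\iB{d;n}$ to $\hB{d;n}$ can change the classifying space drastically, as Steinebrunner \cite{Ste20} showed for $d=1$. For extensions, we show that the change is measured by mapping tori. The groups $\pi_*MTSO(d)$ in the relevant range are studied in \cite{Ebe13,BDS15}, and we combine this with Neumann's theorem \cite{Neu71} on manifolds fibring over the circle. A similar quotient by mapping tori relates the two cut-and-paste groups of manifolds; see \cite[Proposition 6.6]{MRS25}. The odd part of $N_n$ is the denominator of a Hirzebruch $L$-polynomial. We realise it using the Sullivan orientation and Adams' integrality theorem.

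The idea of a projective target is due to Freed \cite{Fre23}, and one formalisation is given by Van Dyke \cite{VD23}. Galois descent for tensor categories is developed by Etingof and Gelaki \cite{EG12}.

\subsection{Overview of this paper}

In \S\ref{sec:ext} we give a criterion for an extension of an $(\infty,n)$-category to survive truncation. In \S\ref{sec:tori} we apply it to bordisms and prove Theorem \ref{B}. Theorem \ref{A} follows in \S\ref{sec:univ}. Theorem \ref{C} is proved in \S\ref{sec:charge} and Theorem \ref{D} in \S\ref{sec:reps}. These last two sections are independent of each other.

\subsection{Notations and conventions}

\subsubsection*{Higher categories}
An $(\infty,n)$-category is a complete $n$-fold Segal space, and a symmetric monoidal one is a commutative monoid in the $\infty$-category of these. An $n$-category is an $(\infty,n)$-category whose spaces of $n$-morphisms are discrete. The truncation $h\cC$ replaces these spaces by their sets of components. The functor $h$ is left adjoint to the inclusion of $n$-categories and preserves finite products. As in the statement of the conjecture, we regard (symmetric monoidal) bicategories as (symmetric monoidal) 2-categories in this sense. We write $\Map^\otimes$ for the space of symmetric monoidal functors, and identify connective spectra with Picard $\infty$-groupoids.

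\subsubsection*{Manifolds}
Manifolds are smooth, compact and oriented. We write $\Omega_i$ for the oriented bordism group, and set $\sigma=0$ in dimensions not divisible by $4$. Homology has integer coefficients unless stated otherwise.

\section{Extensions of higher categories}\label{sec:ext}

\subsection{Extensions as quotients}

We begin with the form of straightening that we need; compare \cite[\S7.5]{SP17}.

\begin{lem}\label{lem:straighten}
Let $P$ be a Picard $\infty$-groupoid with delooping $BP$. Taking fibres and taking homotopy quotients $\cD\mapsto\cD/P$ give inverse equivalences between
\begin{enumerate}
\item $(\infty,n)$-categories over $BP$ and $(\infty,n)$-categories with a $P$-action;
\item symmetric monoidal $(\infty,n)$-categories over $BP$ and those under $P$.
\end{enumerate}
In (2), $\cD/P$ is the cofibre of $P\to\cD$, and composing with a map $BP\to BP'$ corresponds to taking the pushout along $P\to P'$.
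\end{lem}
\begin{proof}
For spaces, (1) is the classification of principal bundles. For $E_\infty$-spaces, cofibre and fibre form an adjunction between objects under $P$ and objects over $BP$. The cofibre is the bar construction on underlying spaces, so the unit and counit are equivalences by (1).

Apply these equivalences at each level of an $n$-fold simplicial space. The Segal, constancy and completeness conditions each say that one level is the limit of a diagram of levels indexed by a weakly contractible category. Constant objects satisfy them, so an object over $BP$ satisfies them if and only if its fibre does. The last assertion follows by pasting pushouts.
\end{proof}

Fix an abelian group $A$ and put $G=B^nA$.

\begin{defn}\label{def:ext}
An \emph{extension} of an $(\infty,n)$-category $\cC$ by $A$ is an $(\infty,n)$-category $\cD$ with a $G$-action and an equivalence $\cD/G\simeq\cC$. A \emph{symmetric monoidal extension} is a symmetric monoidal functor $G\to\cD$ with a symmetric monoidal equivalence $\cD/G\simeq\cC$.
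\end{defn}

By Lemma \ref{lem:straighten}, the groups of equivalence classes are
\[
\Ext(\cC,A)=\pi_0\Map(\cC,B^{n+1}A),\qquad \Ext^\otimes(\cC,A)=\pi_0\Map^\otimes(\cC,B^{n+1}A).
\]
For parallel $(n-1)$-morphisms $x,y$ of $\cD$, write $\cD(x,y)$ for the space of $n$-morphisms between them. We use the same letters for their images in $\cC$. The fibre sequence $\cD\to\cC\to BG$ induces a fibre sequence
\begin{equation}\label{eq:cover}
\cD(x,y)\longrightarrow\cC(x,y)\longrightarrow BA.
\end{equation}
So $\cD(x,y)$ is a principal $A$-covering of $\cC(x,y)$.

We compare this with Lim's definitions for $n=2$. If $\bV$ is a symmetric monoidal bicategory, then its Picard 2-groupoid $\Pic\bV$ is 2-truncated, so
\begin{equation}\label{eq:scalars}
\Map^\otimes(B^2A,\bV)\simeq\Hom(A,\Aut(\id_{\mathbf 1})).
\end{equation}
Such a homomorphism makes $A$ act on 2-morphisms by tensoring. By \eqref{eq:cover}, the quotient $\bV/B^2A$ is a bicategory exactly when this action is free, and it is then the bicategory of orbits. This recovers the symmetric monoidal extensions of \cite[Definition 2.4]{Lim26a}, since the compatibility with $\otimes$ required there says that $A$ acts by tensoring.

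An extension in the non-monoidal sense of \cite[Definition 2.3]{Lim26a} carries a strict action of $B^2A$ with quotient $\cC$. This gives a map from Lim's group of cocycle classes to $\Ext(\cC,A)$, and the map is injective. Indeed, if $\cD$ and $\cD'$ have the same image, then there is an $A$-equivariant pseudofunctor $\cD\to\cD'$ covering some $F:\cC\to\cC$ with $F\simeq\id$. So $\cD\cong F^*\cD'$ in Lim's sense, and $F^*$ is the identity by \cite[Proposition A.4]{Lim26a}.

\subsection{Truncation of extensions}

The \emph{monodromy} of an extension at an $n$-morphism $W:x\to y$ of $\cC$ is the homomorphism $\pi_1(\cC(x,y),W)\to A$ induced by $\cC\to BG$. By \eqref{eq:cover}, its image is the stabiliser of a component of $\cD(x,y)$ lying over $W$.

\begin{prop}\label{prop:trunc}
Pullback identifies $\Map(h\cC,BG)$ with the union of those components of $\Map(\cC,BG)$ whose monodromy is trivial at every $n$-morphism. The inverse is $\cD\mapsto h\cD$. If some monodromy of $\cD$ is nontrivial, then $h\cD$ is not an extension of $h\cC$. The same statements hold for symmetric monoidal extensions.
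\end{prop}
\begin{proof}
Call a functor \emph{surjective} if it has the homotopy lifting property with respect to the inclusion of the boundary of the $i$-cell, for each $0\le i\le n$. The functors $\cC\to h\cC$ are surjective. So are the quotient maps $\cD\to\cD/G$, since $\pi_iBG=0$ for $i\le n$. If $f$ and $gf$ are surjective then so is $g$. A surjective functor inducing equivalences on spaces of $n$-morphisms is an equivalence.

Let $\cD$ be an extension of $\cC$. Since $h$ preserves products and $hG=G$, the group $G$ acts on $h\cD$. This gives a factorisation
\begin{equation}\label{eq:factor}
\cC\simeq\cD/G\longrightarrow(h\cD)/G\longrightarrow BG
\end{equation}
of the classifying map. Its first arrow is surjective, and on spaces of $n$-morphisms it is the map of homotopy quotients $\cD(x,y)/A\to(\pi_0\cD(x,y))/A$.

If some monodromy is nontrivial, then $A$ does not act freely on some $\pi_0\cD(x,y)$. Then $(h\cD)/G$ is not an $n$-category, so $h\cD$ is not an extension of $h\cC$. If all monodromy is trivial, then $(\pi_0\cD(x,y))/A$ is the discrete set $\pi_0\cC(x,y)$. Hence \eqref{eq:factor} induces an equivalence $h\cC\simeq(h\cD)/G$. So $h\cD$ is an extension of $h\cC$, and its pullback is $\cD$.

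Conversely, let $\cD'$ be an extension of $h\cC$, with pullback $\cD$. By \eqref{eq:cover}, $\cD'$ is an $n$-category, and the monodromy of $\cD$ is trivial. The map $\cD\to\cD'$ induces an equivariant map $h\cD\to\cD'$. Its quotient $(h\cD)/G\to h\cC$ is a map under $\cC$ between two truncations of $\cC$, so it is the canonical equivalence. Thus $h\cD\simeq\cD'$ as extensions.

These constructions are functorial and preserve finite products. They therefore give inverse equivalences of spaces, with or without symmetric monoidal structures.
\end{proof}

\section{Extensions of the oriented bordism $n$-category}\label{sec:tori}

\subsection{Madsen--Tillmann spectra}

Let $MT_d=\Sigma^dMTSO(d)$ be the Thom spectrum of $\mathbb R^d-V$ over $BSO(d)$, where $V$ is the tautological bundle. Set
\[
X_{d,n}=\tau_{\ge d-n}MT_d.
\]
The main theorem of \cite{SP17} is an equivalence of $E_\infty$-spaces $|\iB{d;n}|\simeq\Omega^{\infty-n}MTSO(d)$. On the moduli space $\coprod_MB\Diff^+(M)$ of closed $d$-manifolds, it gives the Pontryagin--Thom map to $\Omega^\infty MTSO(d)$. Therefore
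\begin{equation}\label{eq:cohom}
\Ext^\otimes(\iB{d;n},A)\cong H^{d+1}(X_{d,n};A).
\end{equation}
For $e$ in this group, $e_*:\pi_{d+1}MT_d\to A$ denotes evaluation on homotopy classes.

We use the following standard facts; see \cite[\S3]{GMTW09} and \cite{Ebe13,BDS15}.
\begin{itemize}
\item[(F1)] The map $\pi_iMT_m\to\pi_iMSO=\Omega_i$ is an isomorphism for $i<m$.
\item[(F2)] The group $\pi_mMT_m$ is generated by the classes $[M]$ of closed $m$-manifolds. It surjects onto $\Omega_m$, with kernel generated by $[S^m]$. For every $(m+1)$-manifold $W$ we have $[\partial W]=\chi(W)[S^m]$.
\item[(F3)] The following sequence is exact, where $\chi$ is the Euler characteristic:
\[
\pi_1^s(BSO(d+1)_+)\longrightarrow\pi_{d+1}MT_d\longrightarrow\pi_{d+1}MT_{d+1}\xrightarrow{\ \chi\ }\Z.
\]
It is induced by a cofibre sequence $MT_d\to MT_{d+1}\to\Sigma^{d+1}\Sigma^\infty BSO(d+1)_+$.
\end{itemize}
Let $\eta\in\pi_1^s$ be the Hopf map. For a closed $(m-1)$-manifold $M$, the class $\eta[M]$ maps to $[S^1\times M]$ in $\pi_mMT_m$. Applying (F2) to $S^{m+1}$ and $\CP^{(m+1)/2}$ in the first case below, and to $D^2\times\CP^{(m-1)/2}$ and $S^{m+1}$ in the second, gives
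\begin{equation}\label{eq:sphere}
[S^m]=0\ \text{ if }m\equiv3\ (\mathrm{mod}\ 4),\qquad [S^m]=\eta[\CP^{(m-1)/2}]\ \text{ if }m\equiv1\ (\mathrm{mod}\ 4)
\end{equation}
in $\pi_mMT_m$.

\subsection{Mapping tori}

A diffeomorphism $\varphi$ of a closed $d$-manifold $M$ defines a loop in $\Omega^\infty MTSO(d)$. Translating it to the base point gives a class $t(M,\varphi)\in\pi_{d+1}MT_d$. The image of this class in $\Omega_{d+1}$ is the class of the mapping torus of $\varphi$. Let $T_d$ be the subgroup generated by all the $t(M,\varphi)$.

\begin{lem}\label{lem:closed}
An extension $e\in\Ext^\otimes(\iB{d;n},A)$ has trivial monodromy everywhere if and only if $e_*(T_d)=0$.
\end{lem}
\begin{proof}
The monodromy at a closed manifold $M$ is $\varphi\mapsto e_*t(M,\varphi)$. So it suffices to show that trivial monodromy at all closed manifolds implies trivial monodromy everywhere.

In $B^{n+1}A$, composing or tensoring with a fixed morphism is an equivalence on spaces of $n$-morphisms. Hence, if $W'$ is obtained from $W$ by such operations and the monodromy at $W'$ is trivial, then so is the monodromy at $W$.

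Let $f:S\to S'$ be the source 1-morphism of $W$, with $f=W$ if $n=1$. Regard a cylinder as a bordism $b:\emptyset\to S\sqcup-S$, and regard $-f$ as a bordism $f':S'\sqcup-S\to\emptyset$. Then $f'\circ(W\sqcup\id_{-S})\circ b$ has empty source and target objects, so it lies in $\End(\emptyset)\simeq\iB{d;n-1}$. After $n$ such steps we reach a closed manifold.
\end{proof}

\begin{prop}\label{prop:tori}
The kernel of $\pi_{d+1}MT_d\to\Omega_{d+1}$ is $\eta\cdot\pi_dMT_d$. The image has index at most $2$. The homomorphism $\sigma:\pi_{d+1}MT_d\to\Z$ has kernel $T_d$, and its image is $2\Z$ if $d\equiv3\pmod4$.
\end{prop}
\begin{proof}
Multiples of $\eta$ vanish in $\Omega_*$. Conversely, let $x$ map to zero in $\Omega_{d+1}$. By (F2) and (F3), its image in $\pi_{d+1}MT_{d+1}$ is $r[S^{d+1}]$ for some $r$ with $r\chi(S^{d+1})=0$. This image vanishes if $d$ is odd. If $d$ is even, then by \eqref{eq:sphere} it is the image of an element of $\eta\cdot\pi_dMT_d$.

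So, modulo $\eta\cdot\pi_dMT_d$, the class $x$ comes from $\pi_1^s(BSO(d+1)_+)$. Since $BSO(d+1)$ is simply connected, this group is generated by $\eta$ times the bottom class. Hence $x\in\eta\cdot\pi_dMT_d$.

By (F3), the image in $\Omega_{d+1}$ consists of the classes having a lift to $\pi_{d+1}MT_{d+1}$ with $\chi=0$. If $d+1$ is odd, this is every class. If $d+1$ is even, adding spheres changes $\chi$ by any even number, so these are the classes with even Euler characteristic. As $\chi\equiv\sigma\pmod2$ in even dimensions, the assertions about the images follow.

The symmetry of $M\sqcup M$ represents $\eta[M]$, because the Pontryagin--Thom map is an $E_\infty$-map. So $T_d$ contains $\eta\cdot\pi_dMT_d$ by (F2). Finally, Neumann \cite{Neu71} proved that a class in $\Omega_{d+1}$ contains a manifold fibring over the circle if and only if its signature vanishes. Thus $T_d$ contains the kernel of the map to $\Omega_{d+1}$, and it maps onto the classes of signature zero. Hence $T_d=\ker\sigma$.
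\end{proof}

\begin{thm}\label{thm:truncate}
For all $1\le n\le d$ and all $A$, pullback is an isomorphism
\[
\Ext^\otimes(\hB{d;n},A)\cong\{e\in H^{d+1}(X_{d,n};A): e_*(\ker\sigma)=0\}.
\]
These are exactly the extensions of $\iB{d;n}$ whose truncations are extensions, and truncation is the inverse map.

For $A=\Z$, the cokernel of the pullback map to $\Ext^\otimes(\iB{d;n},\Z)$ is zero if $d\not\equiv3\pmod4$. If $d=4k-1$, it is free abelian of rank $\mathrm{part}(k)-1$, where $\mathrm{part}(k)$ is the number of partitions of $k$.
\end{thm}
\begin{proof}
The first part combines Proposition \ref{prop:trunc}, Lemma \ref{lem:closed} and Proposition \ref{prop:tori}. For $A=\Z$, it shows that the cokernel embeds in $\Hom(T_d,\Z)$. The embedding has finite index, since $X_{d,n}$ has finite type and $H^{d+1}(X_{d,n};\Q)=\Hom(\pi_{d+1}MT_d,\Q)$. By Proposition \ref{prop:tori}, $T_d$ has the same rank as the kernel of the signature on $\Omega_{d+1}$. The rank of $\Omega_{d+1}$ is $\mathrm{part}(k)$ if $d+1=4k$, and zero otherwise.
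\end{proof}

Since $\mathrm{part}(k)=1$ only for $k=1$, this proves Theorem \ref{B}. In dimensions $7,11,15,\dots$, even the analogue of part (1) of the conjecture fails.

\section{Universality of $\Bord{sig/2}$}\label{sec:univ}

Write $\bU=\Bord{sig/2}$. We use two results of Lim. First, $\bU$ is a symmetric monoidal extension of $\Bord{or}$ by $\Z$ \cite[\S4]{Lim26a}. Second, the class in $H^2(|\hB{3;1}|;\Z)$ of its restriction to closed surfaces is not divisible by any integer $N\ge2$ \cite[Theorem 5.3]{Lim26a}.

\subsection{Extensions of $\Bord{or}$}

\begin{thm}\label{thm:universal}
For every abelian group $A$, the spaces $\Map^\otimes(\iB{3;2},B^3A)$ and $\Map^\otimes(\Bord{or},B^3A)$ are identified by truncation and are equivalent to the set $A$. The extension corresponding to $a\in A$ is the pushout
\begin{equation}\label{eq:pushout}
\bU\sqcup_{B^2\Z}B^2A
\end{equation}
along the homomorphism $\Z\to A$ sending $1$ to $a$. The forgetful map $\Ext^\otimes(\Bord{or},A)\to\Ext(\Bord{or},A)$ is an isomorphism, and the latter group agrees with Lim's group of cocycle classes.
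\end{thm}
\begin{proof}
We have $\Omega_1=\Omega_2=\Omega_3=0$. By (F1), (F2) and \eqref{eq:sphere}, the spectrum $X_{3,2}$ is 3-connected. By Proposition \ref{prop:tori}, $\pi_4MT_3$ then injects into $\Omega_4\cong\Z$. So $T_3=0$, and $\sigma/2:\pi_4MT_3\to\Z$ is an isomorphism. By the Hurewicz theorem, $\Map^\otimes(\iB{3;2},B^3A)$ is the discrete set $\Hom(\pi_4MT_3,A)\cong A$. All these extensions have trivial monodromy, so Proposition \ref{prop:trunc} gives the first assertion.

In particular $\Ext^\otimes(\Bord{or},\Z)\cong\Z$. If the class of $\bU$ were not a generator, it would be divisible by some $N\ge2$, and so would its restriction to closed surfaces. Hence it is a generator. Naturality in $A$ and Lemma \ref{lem:straighten} now give \eqref{eq:pushout}.

The space $|\iB{3;2}|$ is 2-connected with $\pi_3\cong\Z$. So $\Ext(\iB{3;2},A)\cong A$, and each class is the image of a unique symmetric monoidal class. These classes have trivial monodromy, so $\Ext(\Bord{or},A)\cong A$ by Proposition \ref{prop:trunc}. Lim's group injects into this one, as shown in \S\ref{sec:ext}. It also surjects, because it contains the pushforwards of the cocycle of $\bU$.
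\end{proof}

The same argument, with $X_{3,1}$ in place of $X_{3,2}$, shows that Gilmer's extension of the bordism category $\hB{3;1}$ is universal.

\subsection{Projective theories}

For a symmetric monoidal bicategory $\bV$, define its \emph{projectivisation} to be the symmetric monoidal $(\infty,2)$-category $\mathbb P\bV=\bV/\Pic\bV$. A \emph{projective theory} with values in $\bV$ is a symmetric monoidal functor $\Bord{or}\to\mathbb P\bV$.

\begin{thm}\label{thm:projective}
For every symmetric monoidal bicategory $\bV$, there is an equivalence
\[
\Map^\otimes(\Bord{or},\mathbb P\bV)\simeq\Map^\otimes(\Bord{sig/2},\bV).
\]
\end{thm}
\begin{proof}
Put $P=\Pic\bV$ and $R=\pi_2P=\Aut(\id_{\mathbf 1})$. Looping the equivalence of Theorem \ref{thm:universal} shows that $\Map^\otimes(\Bord{or},B^iA)$ is contractible for all $i\le2$ and all $A$. The Postnikov tower of $BP$ then gives
\[
\Map^\otimes(\Bord{or},BP)\simeq\Map^\otimes(\Bord{or},B^3R)\simeq R.
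\]
The functor $c_r:\Bord{or}\to BP$ corresponding to $r\in R$ has fibre $\bU\sqcup_{B^2\Z}P$, where $B^2\Z\to P$ is given by $r$.

By Lemma \ref{lem:straighten}, lifts of $c_r$ to $\mathbb P\bV$ are the same as maps $\bU\sqcup_{B^2\Z}P\to\bV$ under $P$. By \eqref{eq:scalars}, these are the symmetric monoidal functors $\bU\to\bV$ sending $1\in\Z$ to $r$. Now take the disjoint union over $r$.
\end{proof}

\section{The half-signature extension in higher dimensions}\label{sec:charge}

For $j\ge0$, put
\[
\ell_j=\prod_{p\text{ odd prime}}p^{\lfloor2j/(p-1)\rfloor}.
\]
Hirzebruch \cite[Lemma 1.5.2]{Hir66} showed that $\ell_jL_j$ is a polynomial in the Pontryagin classes with coprime integer coefficients. For $n\ge3$ we have $N_n=2\ell_j$ with $j=\lfloor(n+1)/4\rfloor$, because $4$ divides $2p-2$.

Let $u$ denote the Thom class of $MT_d$ or $MSO$. Characteristic classes will be those of $V$. By the signature theorem, $L_ku$ evaluates on $\pi_{4k}MT_{4k-1}$ as $\sigma$.

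\subsection{Dividing the signature by two}

Let $w$ be the total Stiefel--Whitney class and $v=\Sq^{-1}w$ the total Wu class. The next lemma is a form of the relation between the $L$-class and the Wu class found by Morgan and Sullivan \cite{MS74}.

\begin{lem}\label{lem:wu}
There is a class $y\in H^{4k}(BSO;\Z)$ with rational image $\ell_kL_k$ and mod $2$ reduction $v_{2k}^2$.
\end{lem}
\begin{proof}
Put $g(x)=1+\sum_{r\ge0}x^{2^r}$. Since $\Sq g(t)=1+t$ when $t$ has degree one, $v$ is the multiplicative class in the Stiefel--Whitney roots associated with $g$. Let $y_0$ be the degree $4k$ part of the multiplicative class in the Chern roots of $V\otimes\mathbb C$ associated with $g$. As $c_i(V\otimes\mathbb C)$ reduces to $w_i^2$, the class $y_0$ reduces to $v_{2k}^2$.

On a maximal torus, $y_0$ restricts to the degree $4k$ part of $\prod g(x_i)g(-x_i)$, which is congruent to $\prod g(x_i^2)$ modulo $2$. On the other hand, the coefficient of $x^{2i}$ in $x/\tanh x$ is $2^{2i}B_{2i}/(2i)!$. For $i\ge1$ its 2-adic valuation is one less than the binary digit sum of $i$, by the von Staudt--Clausen theorem. Hence $x/\tanh x\equiv g(x^2)\pmod2$.

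So the rational image of $y_0$ is an integral polynomial in the Pontryagin classes which is congruent to $\ell_kL_k$ modulo $2$. Adding twice such a polynomial to $y_0$ gives $y$.
\end{proof}

\begin{lem}\label{lem:sq}
In $H^*(MSO;\mathbb F_2)$ we have $w_mu=\sum_{i\ge0}\Sq^{m-4i}(v_{2i}^2u)$.
\end{lem}
\begin{proof}
Since $\Sq u=w^{-1}u$, we have $\Sq(vu)=u$ and $\Sq(v^2u)=wu$. The first identity says that $v_iu=c(\Sq^i)u$, where $c$ is the antipode. As $c(\Sq^{2i+1})=c(\Sq^{2i})\Sq^1$ and $\Sq^1u=0$, the odd Wu classes vanish. The degree $m$ part of the second identity is now the claim.
\end{proof}

\begin{cor}\label{cor:half}
If $d=4k-1$ and $n\le2$, then $\hB{d;n}$ has a symmetric monoidal extension of odd charge.
\end{cor}
\begin{proof}
Restrict Lemma \ref{lem:sq} with $m=4k$ to $X_{d,n}$. The left side vanishes, since $w_{4k}=0$ on $BSO(4k-1)$. For $i<k$ the class $v_{2i}^2u$ has degree at most $4k-4$. It therefore vanishes on $X_{d,n}$, which is $(4k-4)$-connected. Hence $v_{2k}^2u$ vanishes on $X_{d,n}$ too.

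By Lemma \ref{lem:wu}, we have $yu=2e$ for some $e\in H^{4k}(X_{d,n};\Z)$. Then $e_*=\ell_k\sigma/2$, so by Theorem \ref{thm:truncate} the class $e$ is an extension of $\hB{d;n}$ of charge $\ell_k$.
\end{proof}

\subsection{The possible charges}

\begin{thm}\label{thm:charge}
Let $F_{d,n}$ be the finite group $\Tors H^{d+1}(X_{d,n};\Z)$. If $d\not\equiv3\pmod4$, then $\Ext^\otimes(\hB{d;n},\Z)\cong F_{d,n}$. If $d=4k-1$, the charge gives an exact sequence
\[
0\longrightarrow F_{d,n}\longrightarrow\Ext^\otimes(\hB{d;n},\Z)\longrightarrow N_n\Z\longrightarrow0.
\]
\end{thm}
\begin{proof}
An integral class $e$ has $e_*=0$ if and only if it is torsion. By Theorem \ref{thm:truncate}, it only remains to find the subgroup of charges when $d=4k-1$. Put $j=\lfloor(n+1)/4\rfloor$. Then $j\le k$ and
\begin{equation}\label{eq:range}
4(k-j)-3\le d-n\le4(k-j).
\end{equation}

\emph{Existence.} The Sullivan orientation is a map $MSO\to KO[\frac12]$ inducing the signature on $\pi_{4k}$, for a suitable generator of $\pi_{4k}KO[\frac12]$; see \cite[Chapters 4--5]{MM79}. The homotopy of $KO[\frac12]$ lies in degrees divisible by $4$. So \eqref{eq:range} and complexification give maps
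\[
X_{d,n}\longrightarrow\tau_{\ge4(k-j)}KO[\tfrac12]\longrightarrow\Sigma^{4(k-j)}ku[\tfrac12].
\]
Adams \cite{Ada61} proved that $m(r)\,\mathrm{ch}_r\in H^{2r}(ku;\Q)$ is the image of an integral class, where $m(r)=\prod_pp^{\lfloor r/(p-1)\rfloor}$. The odd part of $m(2j)$ is $\ell_j$. Pull back this class for $r=2j$, and multiply by a power of $2$ to obtain an integral class on $X_{d,n}$. This shows that $2^b\ell_j$ is a charge for some $b\ge0$.

If $n\le2$, then $j=0$ and $\ell_0=1$. Corollary \ref{cor:half} supplies an odd charge, so $1$ is a charge. If $n\ge3$, the class $\ell_kL_ku$ has charge $2\ell_k$. The greatest common divisor of $2^b\ell_j$ and $2\ell_k$ divides $2\ell_j$, so $N_n=2\ell_j$ is a charge.

\emph{Necessity.} Let $n\ge3$, so that $j\ge1$, and let $e$ have charge $q$. The Whitney sum map $MT_{4k-4j}\wedge MT_{4j-1}\to MT_d$ and the class $[\CP^{2k-2j}]$ define a map
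\[
f:\Sigma^{4k-4j}MT_{4j-1}\longrightarrow MT_d.
\]
It lifts to $X_{d,n}$ by \eqref{eq:range}, and it preserves signatures. Hence $f^*e\in H^{4j}(MT_{4j-1};\Z)$ evaluates on homotopy as $q\sigma/2$. By the rational Hurewicz theorem and the Thom isomorphism, $\frac q2L_j$ is the image of a class in $H^{4j}(BSO(4j-1);\Z)$.

Restrict this class to a maximal torus, which has rank $2j-1\ge j$. There $p_1,\dots,p_j$ become elementary symmetric functions of the squares of the roots. So the polynomial $\frac q2L_j$ has integer coefficients. Since the coefficients of $\ell_jL_j$ are coprime, $2\ell_j$ divides $q$.
\end{proof}

\subsection{Categories and bicategories}

For $n\le2$ we can evaluate $F_{d,n}$. Recall that all torsion in $\Omega_*$ has order $2$, and that $MSO_{(2)}$ is a wedge of Eilenberg--Mac\,Lane spectra \cite[Chapter IX]{Sto68}. Put $t_i=\dim_{\mathbb F_2}\Tors\Omega_i$ and $r_i=\dim_{\mathbb F_2}\Omega_i/2$.

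\begin{prop}\label{prop:torsion}
We have $F_{d,1}\cong(\Z/2)^{t_d}$ and $F_{d,2}\cong(\Z/2)^{t_d+r_{d-2}-\delta}$, where $\delta=1$ if $d\equiv2\pmod4$ and $\delta=0$ otherwise.
\end{prop}
\begin{proof}
Put $X=X_{d,n}$ and $Y=\tau_{\ge d-n}MSO$. By universal coefficients, $F_{d,n}\cong\Tors H_d(X)$. For an abelian group $B$, the spectrum $HB$ has $H_1=0$ and $H_2=B/2$. Hence $H_d(Y)$ has no odd torsion, and the 2-local splitting gives
\[
\Tors H_d(Y)\cong\Tors\Omega_d\quad(n=1),\qquad \Tors H_d(Y)\cong\Tors\Omega_d\oplus\Omega_{d-2}/2\quad(n=2).
\]
By (F1) and (F2), the cofibre of $X\to Y$ is $d$-connected. Moreover $H_d(X)\to H_d(Y)$ is onto, with kernel generated by the Hurewicz image of $[S^d]$. If $d$ is odd, this image is zero by \eqref{eq:sphere}, and we are done.

Let $d$ be even. The Euler class takes the value $2$ on $[S^d]$ and reduces to $w_d$. It therefore identifies $H_d(X)$ with the group of pairs $(x,m)\in H_d(Y)\oplus\Z$ such that $m\equiv\langle w_du,x\rangle\pmod2$. So $\Tors H_d(X)$ is the kernel of $w_du$ on $\Tors H_d(Y)$.

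We apply Lemma \ref{lem:sq} on $Y$, where the terms with $4i<d-n$ vanish. If $4\mid d$, then $w_du=v_{d/2}^2u$. This lifts to an integral class, so it vanishes on torsion. If $d\equiv2\pmod4$ and $n=1$, then $w_du=0$. If $d\equiv2\pmod4$ and $n=2$, multiplication by $\CP^{(d-2)/2}$ gives a map $\Sigma^{d-2}MSO\to Y$. It pulls $w_du$ back to $w_2u$, which is nonzero on $H_2(MSO)\cong\Z/2$. So in this last case the kernel has index $2$.
\end{proof}

For example, $\Ext^\otimes(\hB{7;1},\Z)\cong\Z$ and $\Ext^\otimes(\hB{7;2},\Z)\cong\Z\oplus\Z/2$.

\section{Classifying representations over an arbitrary field}\label{sec:reps}

Let $\Vect_K$ be the symmetric monoidal bicategory of Cauchy-complete $K$-linear categories, linear functors and natural transformations. The 2-groupoid of $K$-linear representations of $\mathbf E$ is $\Map^\otimes(\mathbf E,\Vect_K)$. For a field extension $L/K$, let $\cC_L$ be the Cauchy completion of $\cC\otimes_KL$. Base change is a symmetric monoidal functor $\Vect_K\to\Vect_L$, and it is faithful on 2-morphisms.

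\subsection{Review of the algebraically closed case}

We use Lim's global half-signature presentation $\cG$ \cite[\S6.1]{Lim26a}. It has one generating object, the circle, and four generating 1-morphisms: pants, cup, copants and cap. Its generating 2-morphisms fall into three groups. In this section $\eta$ denotes one of these generators.
\begin{itemize}
\item[(i)] The associator, unitors, braiding and twist, with their inverses. They make the circle a balanced braided monoidal object, with product the pants and unit the cup.
\item[(ii)] The units and counits $\eta,\epsilon,\nu,\mu$. They exhibit the copants and cap as right adjoints of the pants and cup.
\item[(iii)] The remaining generators. Of these, $\phi_1^{-1}$ and $\phi_2^{-1}$ are inverse to certain composites of generators in (i) and (ii). The units $\epsilon^\dagger,\mu^\dagger$ and counits $\eta^\dagger,\nu^\dagger$ exhibit the copants and cap as left adjoints. Finally, $z^{\pm1}$ and $\zeta^{\pm1}$ are automorphisms of the identities of the circle and of the unit object.
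\end{itemize}
Let $\mathbf F(\cG)$ be the symmetric monoidal bicategory generated by $\cG$. By \cite[Theorem 2.78]{SP09}, its representations are equivalent to \emph{$\cG$-data}, that is, assignments on the generators satisfying the relations.

For a modular tensor category with simple objects $X_i$, dimensions $d_i$ and twists $\theta_i$, put $p_\pm=\sum_i\theta_i^{\pm1}d_i^2$. The anomaly is $p_+/p_-$. We need the following results, none of which depends on the presentation theorem.

\begin{thm}[\cite{BDSV15,Lim26a,Lim26b}]\label{thm:input}
\leavevmode
\begin{enumerate}
\item There is a symmetric monoidal functor $\mathbf F(\cG)\to\bU$ sending $\zeta$ to the generator $1\in\Z$. It is essentially surjective, essentially full, and full on 2-morphisms.
\item Let $K$ be algebraically closed. In a nonzero $\cG$-datum, the value on the circle is a finite direct sum of modular tensor categories. On each summand, $z$ and $\zeta$ act as $p_+/p_-$. On the internal string diagrams of \cite{BDSV15}, $\mu^\dagger$ is $p_+$ times the projection to the unit label, and $\epsilon^\dagger$ inserts a loop labelled by $\sum_i(d_i/p_+)X_i$.
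\item Let $K$ be algebraically closed. Every nonzero finite direct sum of modular tensor categories with equal anomalies is the value on the circle of a representation of $\bU$.
\end{enumerate}
\end{thm}

The functor in (1) is constructed in \cite[\S6.2]{Lim26a}. The three properties are proved for its oriented version in \cite[\S5]{Lim26b}, and they pass to $\bU$ because $\zeta$ generates the centre $\Z$ of the extension. Part (2) is \cite[Propositions 5.4--5.5]{BDSV15} together with \cite[\S7.2]{Lim26a}, where the scalar $p$ in those propositions is shown to be $p_+$. Part (3) is the extended Reshetikhin--Turaev construction of \cite{Lim26b}.

\subsection{Representations of all extensions}

\begin{lem}\label{lem:separable}
Let $\cC$ be a Cauchy-complete $K$-linear category such that $\cC_{\Kbar}$ is finite semisimple. Then $\cC$ is equivalent to the category of finite-dimensional modules over a separable $K$-algebra.
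\end{lem}
\begin{proof}
Choose $X\in\cC$ such that every simple object of $\cC_{\Kbar}$ is a summand of $X$. The algebra $\Lambda=\End(X)$ becomes finite-dimensional semisimple over $\Kbar$, so it is separable. For each $Y\in\cC$, the identity lies in the image of the composition map $\Hom(X,Y)\otimes\Hom(Y,X)\to\End(Y)$ after base change, and hence before. So $Y$ is a retract of a finite sum of copies of $X$. Thus $\Hom(X,-)$ is an equivalence onto the finitely generated projective $\Lambda$-modules, which are all the finite-dimensional ones.
\end{proof}

Linear functors between such categories are given by finite-dimensional bimodules. They therefore have right adjoints, and
\begin{equation}\label{eq:nat}
\Nat(F_L,F'_L)=\Nat(F,F')\otimes_KL
\end{equation}
for every field extension $L/K$. This class of categories is closed under tensor products.

\begin{thm}\label{thm:reps}
Let $K$ be a field and let $\mathbf E$ be the symmetric monoidal extension of $\Bord{or}$ with class $a\in A$. Evaluation on the circle and on $A$ is an equivalence from the 2-groupoid of nonzero $K$-linear representations of $\mathbf E$ to the following 2-groupoid. Its objects are pairs $(\cC,\chi)$, where $\chi\in\Hom(A,K^\times)$ and $\cC$ is a modular category over $K$ with anomaly $\chi(a)$. Between pairs with the same $\chi$, its 1-morphisms are twist-preserving braided equivalences and its 2-morphisms are monoidal natural isomorphisms. There are no other morphisms.
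\end{thm}
\begin{proof}
By \eqref{eq:pushout} and \eqref{eq:scalars},
\[
\Map^\otimes(\mathbf E,\Vect_K)\simeq\Map^\otimes(\bU,\Vect_K)\times_{K^\times}\Hom(A,K^\times),
\]
where the two maps to $K^\times$ evaluate on $\zeta$ and on $a$. So it suffices to treat $\mathbf E=\bU$ and to check that $\zeta$ acts as the anomaly.

\emph{Step 1: reduction to $\cG$-data.} We use the same reduction as \cite[\S5]{Lim26b}, at the level of 2-groupoids. By Theorem \ref{thm:input}(1), $\bU$ is equivalent to the quotient of $\mathbf F(\cG)$ by an equivalence relation on parallel 2-morphisms. Transformations and modifications between functors out of this quotient are the same as those between their restrictions to $\mathbf F(\cG)$. So the representations of $\bU$ form the full sub-2-groupoid of $\cG$-data that respect this relation. As base change is faithful, a datum respects the relation if and only if its base change to $\Kbar$ does.

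\emph{Step 2: full faithfulness.} Consider the functor which remembers only the part (i) of a nonzero $\cG$-datum. It takes values in the 2-groupoid of balanced braided monoidal categories \cite[Lemma 3.4]{BDSV15}. We compute its homotopy fibre over $\cC$.

The groupoid of choices of right adjoints as in (ii) is empty or contractible. Fix such a choice if there is one. The remaining generators are all 2-morphisms, so the homotopy fibre is a set. Namely, it is the set $S_K(\cC)$ of assignments on the generators (iii) for which all relations of $\cG$ hold.

Base change embeds $S_K(\cC)$ in $S_{\Kbar}(\cC_{\Kbar})$. The latter set has at most one element. Indeed, Theorem \ref{thm:input}(2) determines $z,\zeta,\mu^\dagger,\epsilon^\dagger$, and each other generator in (iii) is an inverse or the counit of an adjunction with a given unit. Theorem \ref{thm:input}(2) also shows that $S_K(\cC)$ is empty unless $\cC$ is a modular category over $K$, with anomaly the value of $\zeta$. All homotopy fibres are thus empty or contractible. Together with Step 1, this shows that evaluation on the circle is fully faithful and lands in modular categories.

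\emph{Step 3: essential surjectivity.} Let $\cC$ be a modular category over $K$ with anomaly $\alpha$. By Lemma \ref{lem:separable}, we can choose the right adjoints (ii) over $K$. By Theorem \ref{thm:input}(3), the set $S_{\Kbar}(\cC_{\Kbar})$ has an element $s$, and the corresponding datum is a representation of $\bU$. By \eqref{eq:nat}, $s$ is a tuple of vectors in spaces of the form $\Nat(F,F')\otimes_K\Kbar$. We show that these vectors are defined over $K$.

Let $L$ be the separable closure of $K$. Separable algebras split over $L$, so every simple object of $\cC_{\Kbar}$ comes from $\cC_L$. Hence the direct summands, the duality maps, the dimensions and the twists are all defined over $L$. The formulas of Theorem \ref{thm:input}(2) then show that the components $z,\zeta,\mu^\dagger,\epsilon^\dagger$ of $s$ are defined over $L$. Being invertible, or being the unit of an adjunction, means that certain linear maps are bijective. These properties descend from $\Kbar$ to $L$. So the inverses and counits are also defined over $L$, and $s\in S_L(\cC_L)$.

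The group $\mathrm{Gal}(L/K)$ acts on the spaces $\Nat(F,F')\otimes_KL$, compatibly with compositions and tensor products. It fixes the data (i) and (ii), so it preserves $S_L(\cC_L)$. By Step 2 this set has only one element. Hence $s$ is Galois invariant, and $s\in S_K(\cC)$. By Step 1, the resulting $\cG$-datum over $K$ is a representation of $\bU$.
\end{proof}

Combining Theorems \ref{thm:projective} and \ref{thm:reps} gives the following.

\begin{cor}
For every field $K$, the nonzero projective theories $\Bord{or}\to\mathbb P(\Vect_K)$ form a 2-groupoid equivalent to that of modular categories over $K$, with arbitrary anomaly in $K^\times$.
\end{cor}

\begin{rk}
The oriented, half-signature and signature bicategories are the cases $(A,a)=(0,0)$, $(\Z,1)$ and $(\Z,2)$ of Theorem \ref{thm:reps}. So every modular category over $K$ defines a theory on $\Bord{sig/2}$ over the same field $K$. It defines a theory on $\Bord{sig}$ over $K$ exactly when its anomaly is a square in $K$.
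\end{rk}

\begin{thebibliography}{GMTW09}

\bibitem[Ada61]{Ada61} J.~F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 189--199.

\bibitem[BDS15]{BDS15} M.~B\"okstedt, J.~L. Dupont and A.~M. Svane, \emph{Cobordism obstructions to independent vector fields}, arXiv:1208.3542.

\bibitem[BDSV]{BDSV} B.~Bartlett, C.~L. Douglas, C.~J. Schommer-Pries and J.~Vicary, \emph{Extensions of symmetric monoidal bicategories}, unpublished manuscript, cited as reported in \cite{Lim26a}.

\bibitem[BDSV15]{BDSV15} B.~Bartlett, C.~L. Douglas, C.~J. Schommer-Pries and J.~Vicary, \emph{Modular categories as representations of the 3-dimensional bordism 2-category}, arXiv:1509.06811.

\bibitem[Ebe13]{Ebe13} J.~Ebert, \emph{A vanishing theorem for characteristic classes of odd-dimensional manifold bundles}, arXiv:0902.4719.

\bibitem[EG12]{EG12} P.~Etingof and S.~Gelaki, \emph{Descent and forms of tensor categories}, Int. Math. Res. Not. (2012), no.~13, 3040--3063.

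\bibitem[Fre23]{Fre23} D.~S. Freed, \emph{What is an anomaly?}, arXiv:2307.08147.

\bibitem[Gil04]{Gil04} P.~M. Gilmer, \emph{Integrality for TQFTs}, Duke Math. J. \textbf{125} (2004), 389--413.

\bibitem[GMTW09]{GMTW09} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem[Hir66]{Hir66} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem[Lim26a]{Lim26a} G.~Lim, \emph{The half-signature extension of the 3D bordism bicategory and its representations}, arXiv:2608.25680.

\bibitem[Lim26b]{Lim26b} G.~Lim, \emph{All once-extended 3D TQFTs are Reshetikhin--Turaev theories}, arXiv:2608.26068.

\bibitem[MM79]{MM79} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton University Press, 1979.

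\bibitem[MRS25]{MRS25} M.~Merling, G.~Raptis and J.~Semikina, \emph{Parametrized scissors congruence $K$-theory of manifolds and cobordism categories}, arXiv:2504.01810.

\bibitem[MS74]{MS74} J.~W. Morgan and D.~P. Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. \textbf{99} (1974), 463--544.

\bibitem[Neu71]{Neu71} W.~D. Neumann, \emph{Fibering over the circle within a bordism class}, Math. Ann. \textbf{192} (1971), 191--192.

\bibitem[SP09]{SP09} C.~J. Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[SP17]{SP17} C.~J. Schommer-Pries, \emph{Invertible topological field theories}, arXiv:1712.08029.

\bibitem[Ste20]{Ste20} J.~Steinebrunner, \emph{The classifying space of the one-dimensional bordism category and a cobordism model for TC of spaces}, arXiv:2004.14902.

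\bibitem[Sto68]{Sto68} R.~E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem[VD23]{VD23} J.~Van Dyke, \emph{Projective symmetries of three-dimensional TQFTs}, arXiv:2311.01637.

\bibitem[Wal91]{Wal91} K.~Walker, \emph{On Witten's 3-manifold invariants}, preprint, 1991.

\end{thebibliography}

\end{document}
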